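\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CHL}{\mathcal{C}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\Sym}{\mathrm{Sym}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title[Totally geodesic hypersurfaces]{Totally geodesic hypersurfaces in the exceptional non-arithmetic ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complex totally geodesic hypersurfaces in the non-arithmetic ball quotients derived from the Shephard-Todd groups $G_{24}$, $G_{27}$ and $G_{29}$. They are all mirrors of complex reflections. One of the 2-dimensional quotients contains exactly one totally geodesic curve.
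\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a lattice in $PU(n,1)$, $n\geq 2$. A \emph{totally geodesic subvariety} of $X=\Gamma\backslash\B^n$ is the image of a complex sub-ball on which its stabilizer in $\Gamma$ acts as a lattice. These images are algebraic subvarieties of $X$, see~\cite{BU}.

An arithmetic quotient that contains a totally geodesic hypersurface contains infinitely many, since the commensurator is dense. A non-arithmetic one has only finitely many maximal totally geodesic subvarieties. This was proved by Bader, Fisher, Miller and Stover~\cite{BFMS} and by Baldi and Ullmo~\cite{BU}. Hu and Zhang~\cite{HZ} recently bounded their number, for torsion-free $\Gamma$, by a constant $C_n$ times the volume.

These theorems do not identify the subvarieties. The mirrors of the complex reflections in $\Gamma$ provide some, and the difficulty is to know whether there are others. The classification problem was raised for the Deligne-Mostow lattices in~\cite[Question~9.5]{BFMS}. Baldi and Urbanik~\cite[Corollary~1.14]{BUr} showed that it can in principle be solved by an algorithm, for these lattices and for other monodromy groups of explicit families of varieties.

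We consider the problem for lattices that are not of Deligne-Mostow type. Couwenberg, Heckman and Looijenga~\cite{CHL} attach lattices $\CHL(G,p)$ to certain finite complex reflection groups $G$ and integers $p$. Apart from Deligne-Mostow groups, eight of these are non-arithmetic~\cite{DeKlein,De3}. They are listed in Table~\ref{tab:list}. The first seven represent seven of the thirteen commensurability classes found by Deraux, Parker and Paupert~\cite{DPP}, and the last one is Deraux's non-arithmetic lattice in $PU(3,1)$.

\begin{thm}\label{thm:main}
Let $\Gamma=\CHL(G,p)$ be one of the lattices in Table~\ref{tab:list}. Every totally geodesic hypersurface of $\Gamma\backslash\B^n$ is the image of the mirror of a complex reflection in $\Gamma$. The number of these hypersurfaces is the one given in the table.
\end{thm}

\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c||c|c||c|}
\hline
$G$ & \multicolumn{5}{c||}{$G_{24}$} & \multicolumn{2}{c||}{$G_{27}$} & $G_{29}$\\
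\hline
$n$ & \multicolumn{5}{c||}{2} & \multicolumn{2}{c||}{2} & 3\\
\hline
$p$ & 4 & 5 & 6 & 8 & 12 & 4 & 5 & 3\\
\hline
Totally geodesic hypersurfaces & 1 & 2 & 2 & 3 & 3 & 2 & 3 & 2\\
\hline
\end{tabular}
\medskip
\caption{The exceptional non-arithmetic lattices.}\label{tab:list}
\end{table}

For $n=2$ this gives all the totally geodesic curves. The set of sub-balls whose stabilizer is a lattice does not change when $\Gamma$ is replaced by a subgroup of finite index, so the classification extends to every lattice in these eight commensurability classes.

One of the two surfaces in the quotient by $\CHL(G_{29},3)$ comes from the mirrors of $G_{29}$. Yu~\cite{Yu} showed that it is uniformized by a non-arithmetic lattice $\Lambda_{29}\subset PU(2,1)$, which lies in none of the classes listed in~\cite{DPP}. We need the classification for that lattice as well.

\begin{thm}\label{thm:mirror}
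The surface $\Lambda_{29}\backslash\B^2$ contains exactly four totally geodesic curves. They are all images of mirrors of complex reflections in $\Lambda_{29}$.
\end{thm}

We do not determine the curves in the 3-dimensional quotient that lie outside this surface, and our method says nothing about totally real submanifolds.

As in~\cite{BU} and~\cite{HZ}, the basic tool is Galois conjugation of the monodromy. Hu and Zhang attach to a conjugate variation of Hodge structure a Wronskian that vanishes on the tangent directions to totally geodesic subvarieties. We obtain a Wronskian of this kind in closed form. The relevant conjugate keeps the angle of the generating reflections, and replaces the reflection representation $V$ of $G$ by its dual (for $G_{29}$, this is the conjugate used in~\cite[\S5.2]{De3} to prove non-arithmeticity). It turns out to be governed by the gradient of the $G$-invariant polynomial $f$ of lowest degree. For curves, the proof has three steps.
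\begin{enumerate}
\item Use the residue theorem to show that, along a totally geodesic curve, the differential of $f$ annihilates a solution of the conjugate system.
\item Deduce that the curve satisfies a first order differential equation that depends only on $f$.
\item Compare that equation with the geodesic equation at the points where the curve meets a fixed mirror.
\end{enumerate}
For $p=8$ and $12$ we use a different conjugate, and the argument is shorter. The 3-dimensional case is deduced from Theorem~\ref{thm:mirror} in section~\ref{sec:3d}.

\section{Basic facts about Dunkl connections}\label{sec:basics}

\subsection{The arrangements}
Let $G\subset U(V)$, $V=\C^{n+1}$, be one of our three groups. For a mirror $H$, we denote by $s_H$ the reflection in $H$, by $\ell_H$ an equation of $H$, and by $\alpha_H$ the normal vector with $\ell_H(\alpha_H)=1$. We set $P_H=(1-s_H)/2$. Then $\sum P_H=h\,\mathrm{Id}$, where $h=7,15,10$ for $G_{24},G_{27},G_{29}$ respectively. The invariant $f$ has degree $d=4,6,4$ respectively.

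A \emph{flat} is an intersection $L$ of mirrors, and its \emph{type} is that of its pointwise stabilizer $G_L$. We use the following standard facts, see~\cite[Appendices~B and~C]{OT}, and also~\cite[\S5]{Yu} for $G_{29}$. In each case the mirrors form a single orbit.
\begin{itemize}
\item $G_{24}$ has degrees $4,6,14$. Its 21 lines in $\P^2$ meet in an orbit of 28 triple points and an orbit of 21 quadruple points. Each line has four quadruple points.
\item $G_{27}$ has degrees $6,12,30$. Its 45 lines meet in 120 triple points, an orbit of 45 quadruple points and an orbit of 36 quintuple points. Each line has four quadruple and four quintuple points.
\item The 40 planes of $G_{29}$ in $\P^3$ meet in three orbits of lines, of types $A_1^2$, $A_2$, $B_2$. The points have types $A_1\times A_2$, $A_3$, $B_3$ and $G(4,4,3)$.
\end{itemize}

Set $\kappa=1-2/p$. On each irreducible summand of $L^\perp$, the operator $\kappa\sum_{H\supset L}P_H$ is a scalar. When $G_L$ is irreducible we call that scalar $\kappa_L$. Its values are the following.
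\[
\begin{array}{c|ccccccc}
\text{Type} & A_1 & A_2 & B_2 & I_2(5) & A_3 & B_3 & G(4,4,3)\\
\hline
\kappa_L/\kappa & 1 & 3/2 & 2 & 5/2 & 2 & 3 & 4
\end{array}
\]

In order to treat both theorems together, we let $M$ denote either $V$ or a mirror of $G_{29}$. The \emph{walls} of $M$ are the flats of codimension one in $M$, and $M^0$ is their complement. For a wall $W$, the operator $\kappa\sum_{H\supset W}P_H$ acts on the line $W^\perp\cap M$ by a scalar $\kappa_W$, and $0<\kappa_W<1$. We use the same names for subspaces and for their images in $\P(M)$.

\subsection{Periods}
For $x\in M^0$ and $u,v\in M$, define
\begin{equation}\label{eq:prod}
u*v=\sum_{H\neq M}\frac{\ell_H(u)\ell_H(v)}{\ell_H(x)}\,\alpha_H .
\end{equation}
This vector lies in $M$ by symmetry, and $x*u=hu$. The Dunkl connection $\nabla_uv=\partial_uv-\kappa\,u*v$ is flat for every value of $\kappa$, see~\cite[\S2]{CHL}. Hence the operators $u*\cdot$ commute, and the product is associative.

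A \emph{period} is a local function $\varphi=\beta(x)$ on $M^0$, where the covector field $\beta$ is flat, i.e. $\partial_u\beta=-\kappa\beta(u*\cdot)$. Its differential is $(1-h\kappa)\beta$.

We use the following description of the ball quotients, see~\cite[\S6]{CHL}, \cite{DeKlein,DeVol}. The variety $\P(V^0)/G$ is a Zariski open subset of $\CHL(G,p)\backslash\B^n$, and a basis of periods gives its developing map to $\B^n\subset\P^n$. The complement has one component for the orbit of mirrors of $G$, and one for each orbit of points $L$ with $\kappa_L>1$. These components are images of mirrors of complex reflections in the lattice. Counting them gives the last row of Table~\ref{tab:list}.

When $M$ is a mirror of $G_{29}$, its periods uniformize in the same way an open subset of $\Lambda_{29}\backslash\B^2$. The complement consists of four images of mirrors. Three come from the three orbits of walls, and one from the points of type $G(4,4,3)$, see~\cite[\S\S4--5]{Yu}.

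We call an irreducible algebraic hypersurface $Z\subset\P(M)$ \emph{geodesic} if it is not a wall and the cone $\widehat Z\subset M$ is, near a general point, the zero set of a non-zero period. \emph{Both theorems amount to the statement that there is no geodesic hypersurface.}

If $x(t)$ is a path in such a cone, differentiating $\beta(x')=0$ shows that
\begin{equation}\label{eq:geod}
x''-\kappa\,x'*x'\quad\text{is tangent to }\widehat Z .
\end{equation}

\subsection{Local behavior of geodesic hypersurfaces}

\begin{prop}\label{prop:simple}
Let $Z$ be geodesic, and let $P\in Z$ lie on exactly one wall $W$.
\begin{enumerate}
\item Suppose $\dim M=3$. With at most one exception, the branches of $Z$ at $P$ are tangent to $W$ with Puiseux exponent $1/(1-\kappa_W)$. The exceptional branch is smooth and transverse to $W$, and it depends only on $P$. If the orthogonal reflection in $W$ is induced by an element of $G$, it is tangent to the normal direction to $W$.
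\item Suppose $\dim M=4$. The components of $Z\cap W$ through $P$ are geodesic curves in $W$.
\end{enumerate}
\end{prop}

\begin{proof}
The residue along $W$ has rank one, and $\kappa_W\notin\Z$. So a basis of flat covectors consists of holomorphic ones, which restrict to a basis of flat covectors of $W$, and one more with exponent $-\kappa_W$. The period of the last one is $w^{1-\kappa_W}$, for a suitable local equation $w$ of $W$.

By analytic continuation, a branch of $\widehat Z$ satisfies $\lambda+c\,w^{1-\kappa_W}=0$, where $\lambda$ is a holomorphic period. We have $\lambda\neq0$, so $\lambda|_W$ is a period of $W$ with non-zero differential. This gives~(2).

In~(1), the condition $\lambda(P)=0$ determines $\lambda$ up to a scalar. If $c\neq0$ we get the stated exponent. If $c=0$ we get a single transverse branch, which is preserved by the reflection since it is unique.
\end{proof}

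\begin{prop}\label{prop:exponent}
Let $L$ be an irreducible flat of codimension two in $M$, and let $y,z$ be coordinates on $L^\perp\cap M$. Suppose that, at a general point of $L$, a geodesic hypersurface has a branch $z=cy^e+\cdots$, with $c\neq0$ and $e>1$.
\begin{enumerate}
\item If $W=\{z=0\}$ is a wall, then $(e-1)(1-\kappa_W)=\kappa_L-1$.
\item If $\{z=0\}$ is not a wall and $L$ has type $I_2(5)$ or $G(4,4,3)$, then $e\neq2$.
\end{enumerate}
\end{prop}

\begin{proof}
In case~(2), suppose $e=2$ and put $\kappa_W=0$. Fix a general $x_0\in L$ and consider the path $x=x_0+v$, $v=(y,z(y))$, on the branch. The conormal to $\widehat Z$ is $\nu=dz-z'dy+O(y^e)$, where the last term is a covector on $L$.

Write $*=*_0+*_1$, where $*_0$ collects the terms in~\eqref{eq:prod} with $H\supset L$. For $u\in L^\perp\cap M$ we have $\kappa\,v*_0u=\kappa_Lu$. Write $x'=v/y+\theta\,\partial_z$, so that $\theta\sim(e-1)cy^{e-1}$. Then
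\[
\kappa\,x'*_0x'=\frac{\kappa_L}{y}(x'+\theta\,\partial_z)+\kappa\theta^2\,\partial_z*_0\partial_z ,
\]
and the value of $\nu$ on this vector is $\kappa_L\theta/y+\kappa_W\theta^2/z+o(y^{e-2})$.

The product $*_1$ is holomorphic at $x_0$, and we claim that $\nu(x'*_1x')=o(y^{e-2})$. In case~(1), invariance under $G_W$ gives $W*_1W\subset W$ at points of $W$, so that quantity is $O(y^{e-1})$. In case~(2), the $L^\perp$-component of $*_1$ at $x_0$ defines a $G_L$-equivariant map $\Sym^2L^\perp\to L^\perp$. The source and target have no weight in common for the diagonal subgroup of $G_L$, so the map is zero and the quantity is $O(y)$.

Now~\eqref{eq:geod} gives $e(e-1)=\kappa_L(e-1)+\kappa_W(e-1)^2$. This proves~(1). In case~(2) it gives $\kappa_L=2$, whereas $\kappa_L$ is $5/4$, $3/2$ or $4/3$.
\end{proof}

\section{The Galois conjugate system}\label{sec:galois}

Throughout this section $\dim M=3$, and $Z$ is a geodesic curve.

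\subsection{Conjugating the monodromy}
For a representation $E$ of $G$, let $\Loc(E,\kappa)$ be the local system on $V^0$ of $E$-valued solutions of
\begin{equation}\label{eq:kz}
\partial_u\psi=-\kappa\sum_H\frac{\ell_H(u)}{\ell_H(x)}P_H\psi .
\end{equation}
The flat covectors form $\Loc(V^*,\kappa)$. The sections of $\Loc(V,\kappa)$ are the vector fields $\gamma$ with $\partial_u\gamma=-\kappa\,u*\gamma$.

These systems descend to $V^0/G$. Their monodromy factors through the Hecke algebra with quadratic relation $(T-1)(T-q)=0$, where $q=e^{\pi i(1-\kappa)}$, and its character is the specialization of the generic character attached to $E$, see~\cite[\S4]{BMR}. Let $K$ be the character field of $G$, namely $\Q(\sqrt{-7})$, $\Q(\sqrt5,\sqrt{-3})$ or $\Q(i)$.

Malle~\cite{Malle} proved that if $G$ is generated by $\dim V$ reflections, which is the case here, then the generic reflection character takes its values in $K[q,q^{-1}]$. The freeness of the Hecke algebra, assumed in that paper, is proved for our groups in~\cite{MP}. For $G_{29}$, the rationality can also be read off the matrices in~\cite[\S5.2]{De3}.

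\begin{prop}\label{prop:galois}
Over the smooth part of $\widehat Z\cap M^0$, the following local system contains a subsystem of rank one.
\begin{enumerate}
\item[(a)] For $p\neq8,12$: the system of $M$-valued solutions of $\partial_u\gamma=-\kappa\,u*\gamma$.
\item[(b)] For $p=8,12$: the system $\Loc(V^*,\kappa')$, with $\kappa'=1/4,1/6$ respectively.
\end{enumerate}
\end{prop}

\begin{proof}
The conormal line to $\widehat Z$ is a rank one subsystem of the system of flat covectors. So it suffices to show that some $\sigma\in\mathrm{Aut}(\C)$ carries the latter system to the one in the statement.

We have $q=e^{2\pi i/p}$. In case~(a), the field $K\cap\Q(q)$ is real, so we can choose $\sigma$ to fix $q$ and to act on $K$ by complex conjugation. In case~(b), we choose $\sigma$ to fix $\sqrt{-7}$ and to send $q$ to $q^3$, respectively $q^5$, which is $e^{\pi i(1-\kappa')}$. By Malle's theorem, $\sigma$ takes the character of $\Loc(V^*,\kappa)$ to that of $\Loc(V,\kappa)$ in case~(a), and to that of $\Loc(V^*,\kappa')$ in case~(b). The monodromy of $\Loc(V^*,\kappa)$ is irreducible, because its projective image is a lattice. This proves the claim for $M=V$.

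If $M$ is a mirror, consider the solutions of~\eqref{eq:kz} that are invariant under a small loop around $M$. They extend holomorphically across $M^0$, and their restrictions are exactly the solutions of the corresponding system on $M^0$. Taking these invariants commutes with $\sigma$.
\end{proof}

\subsection{The invariant of lowest degree}
The next identity says that the partial derivatives of $f$ are singular polynomials, for a suitable parameter, for the Dunkl operators of~\cite{DO}.

\begin{prop}\label{prop:hess}
For $x\in M^0$ and $u,v\in M$ we have
\[
Df(u*v)=\frac{h}{d-1}\,D^2f(u,v).
\]
In particular $D^2f(u*v,w)=D^2f(u,v*w)$.
\end{prop}

\begin{proof}
By continuity we may work in $V$. The polynomial $Df(\alpha_H)$ vanishes on $H$, so both sides define $G$-equivariant maps $\Sym^2V\to\Sym^{d-2}V^*$.

The module $\Sym^2V$ is irreducible. This is classical for $G_{24}$ and $G_{27}$. For $G_{29}$, use the coordinates of section~\ref{sec:g29}. Under $G(4,4,4)$, the squares $x_j^2$ and the products $x_jx_k$ span irreducible modules of dimensions 4 and 6, and the first is not preserved by the reflection in $\sum x_j=0$.

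When $d=4$ the target has the same dimension as the source. For $G_{27}$ the target is a sum of irreducible modules of dimensions 6 and 9, by the character table of $3\cdot A_6$. So the two maps are proportional by Schur's lemma. Taking $u=x$ gives the constant, and associativity gives the last assertion.
\end{proof}

For a solution $\gamma$ as in case~(a) of Proposition~\ref{prop:galois}, set $\Psi=Df(\gamma)$. This function is homogeneous of degree $\delta=d-1-h\kappa$, and Proposition~\ref{prop:hess} gives
\begin{equation}\label{eq:dpsi}
\partial_u\Psi=\frac{\delta}{d-1}\,D^2f(u,\gamma).
\end{equation}
For a solution $\beta'$ as in case~(b), set $\Psi=\beta'(x)$. Its degree is $\delta=1-7\kappa'$, and $\partial_u\Psi=\delta\beta'(u)$. In all our cases $\delta<0$.

\begin{prop}\label{prop:vanish}
If the solution belongs to the rank one subsystem of Proposition~\ref{prop:galois}, then $\Psi$ vanishes on $\widehat Z$.
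\end{prop}

\begin{proof}
We first bound the growth of $\Psi$, for an arbitrary solution. Blow up the points of $\P(M)$ where walls meet. The system then has logarithmic poles along a divisor with normal crossings. Consider the component that corresponds to a wall or point $L$, and let $a_L$ be the largest eigenvalue on $M$ of $\kappa\sum_{H\supset L}P_H$ (with $\kappa'$ instead of $\kappa$ in case~(b)).

Near a general point of that component, in sectors, solutions are $O(r^{-a_L-\epsilon})$ for every $\epsilon>0$, where $r$ is the distance to $L$. Integrating the formula for $\partial_u\Psi$ radially, we get
\[
\Psi=O(r^{-b_L-\epsilon}),\qquad b_L=\max(0,a_L-1).
\]
At a point $L$ of type $G(4,4,3)$ we can take $b_L=0$, even though $a_L=4/3$. Indeed this group has no invariants of degree 1 or 2, so $D^2f(u,\cdot)=O(r)$ for unit vectors $u\in L^\perp$.

In normal crossing coordinates $s,t$, the function $\Psi$ is a finite sum of holomorphic multiples of terms $s^\alpha t^{\alpha'}(\log s)^j(\log t)^k$. The lower bounds on $\mathrm{Re}\,\alpha$ and $\mathrm{Re}\,\alpha'$ found at general points therefore also hold at the crossings. Since $b_W=0$ for walls, $\Psi$ has order at least $-b_Pm$ on a branch of $Z$ of multiplicity $m$ at a point $P$.

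Suppose that $\Psi$ is not identically zero on $\widehat Z$, and let $\lambda$ be a general linear form. The branches of $\Psi\lambda^{-\delta}$ on $Z$ differ by constant factors, and have moderate growth. So its logarithmic differential is a meromorphic form with simple poles on the normalization of $Z$. The real parts of the residues add up to zero, which gives
\begin{equation}\label{eq:ineq}
|\delta|\deg Z\leq\sum_P b_P\,\mathrm{mult}_PZ .
\end{equation}
This is absurd if all the $b_P$ vanish. The remaining cases are the following, where $b_k$ refers to points on $k$ lines.
\[
\begin{array}{c|cccc}
(G,p) & (G_{24},5) & (G_{24},6) & (G_{27},4) & (G_{27},5)\\
\hline
|\delta| & 6/5 & 5/3 & 5/2 & 4\\
b_4 & 1/5 & 1/3 & 0 & 1/5\\
b_5 & & & 1/4 & 1/2
\end{array}
\]

Let $GZ$ be the union of the images of $Z$ under $G$. Denote by $N$ its degree and by $\mu_k$ its multiplicity at the points on $k$ lines. A reduced equation of $GZ$ is $G$-invariant, since it would vanish on $H$ if $s_H$ changed its sign. As for any reduced plane curve, we have $\sum_P\mu_P(\mu_P-1)\leq N(N-1)$.

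For $G_{24}$, summing~\eqref{eq:ineq} over the components of $GZ$ gives $5N\leq21\mu_4$. Together with $21\mu_4(\mu_4-1)\leq N(N-1)$, this implies $\mu_4\leq5$. Moreover $\mu_4$ is even, because $W(B_2)$ contains $-1$. Intersecting with a mirror gives $4\mu_4\leq N$. Hence $N=8$ or $16$. Invariants of these degrees are divisible by $f$, which is impossible since $G$ is transitive on the components of $GZ$.

For $G_{27}$, we get $4N\leq18\mu_5+9\mu_4$ for both values of $p$. Since $6$ divides $N$ and $36\mu_5(\mu_5-1)<N^2$, we have $\mu_5\leq N/6$. Intersecting with a mirror gives $\mu_4+\mu_5\leq N/4$. Hence $18\mu_5+9\mu_4\leq15N/4$, a contradiction.
\end{proof}

The argument fails for the arithmetic lattices in the same families, as it should. For $\CHL(G_{24},3)$ and $\CHL(G_{27},3)$ one has $\delta\geq0$, and for $\CHL(G_{29},4)$ the automorphism $\sigma$ does not exist.

For $x,\xi\in M$, consider the following determinant of three covectors on $M$:
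\[
\Phi(x,\xi)=\det\big(Df,\ D^2f(\xi,\cdot),\ D^3f(\xi,\xi,\cdot)\big).
\]
It is the Wronskian at $t=0$ of the partial derivatives of $f|_M$ along the line $x+t\xi$, and it defines a cubic form on each tangent plane to $\P(M)$.

\begin{prop}\label{prop:wronskian}
If $p\neq8,12$, then $\Phi(x,x')=0$ along $Z$. If $p=8$ or $12$, then $Z$ is a line.
\end{prop}

\begin{proof}
In the first case, Proposition~\ref{prop:vanish} and equation~\eqref{eq:dpsi} give a non-zero solution $\gamma$ with $Df(\gamma)=D^2f(x',\gamma)=0$ along $Z$. Differentiating once more, and using Proposition~\ref{prop:hess}, we get
\[
D^3f(x',x',\gamma)+D^2f(x''-\kappa\,x'*x',\gamma)=0 .
\]
The second term vanishes by~\eqref{eq:geod}. So the three covectors annihilate $\gamma$.

In the second case, \eqref{eq:geod} holds for both $\kappa$ and $\kappa'$. Hence $x''$ is a linear combination of $x$ and $x'$.
\end{proof}

\section{Geodesic curves}\label{sec:curves}

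\subsection{Local expressions for the Wronskian}\label{sec:local}
We call a branch \emph{integral} if it satisfies $\Phi(x,x')=0$. A wall $W$ is integral, since along $W$ the three covectors are $G_W$-invariant, so they annihilate $W^\perp$.

From now on $x,y,z$ denote coordinates on $M$. In the chart $x=1$, write $F(y,z)=f(1,y,z)$ and $\xi=(\eta,\zeta)$. Euler's formula gives
\begin{equation}\label{eq:chart}
\Phi=\det\left(\begin{matrix}
d\cdot F & F_y & F_z\\
(d-1)F_\xi & F_{y\xi} & F_{z\xi}\\
(d-2)F_{\xi\xi} & F_{y\xi\xi} & F_{z\xi\xi}
\end{matrix}\right).
\end{equation}
We write $O_k$ for a cubic form in $\xi$ whose coefficients vanish to order $k$ at the origin, and $[A,B]=A_yB_z-A_zB_y$. If $F=1+F_2+F_4+F_5+\cdots$, with $F_j$ homogeneous of degree $j$, then
\begin{equation}\label{eq:lead}
\Phi=d\,[(F_2)_\xi,(F_4+F_5)_{\xi\xi}]+(d-2)(F_2)_{\xi\xi}\,[F_2,(F_2)_\xi]+O_3 .
\end{equation}

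Suppose next that $f=f_0(x,y)+z^2g(x,y)+\cdots$ is even in $z$. Then $\Phi$ is odd in $(z,\zeta)$. For $\eta=1$, expanding the Wronskian gives
\begin{equation}\label{eq:wall}
\Phi=2R(y)z+2S(y)\zeta+\text{terms of degree at least 3 in }(z,\zeta).
\end{equation}
Here $R$ is the Wronskian of $\partial_xf_0,\partial_yf_0,g$, and $S=2g'\Delta-g\Delta'$, where $\Delta$ is the Wronskian of $\partial_xf_0,\partial_yf_0$. Up to constants, $\Delta$ is the Hessian of $f_0$ and $S$ is the Jacobian of $g$ and $\Delta$. We regard $S$ as a binary form of degree $3d-8$.

At a point of $z=0$, the value of $\Phi$ on the normal direction is $-4gJ$. Here $J$ is the Jacobian of $f_0$ and $g$, a binary form of degree $2d-4$.

\subsection{The Klein and Valentiner arrangements}\label{sec:common}
The groups $G_{24}$ and $G_{27}$ contain the group of signed permutations of suitable coordinates. In these coordinates, the Klein quartic~\cite{Elkies} is
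\[
f=x^4+y^4+z^4+a(x^2y^2+y^2z^2+z^2x^2),\qquad a=\tfrac32(-1+\sqrt{-7}),
\]
and the Valentiner sextic is
\[
f=x^6+y^6+z^6+a\sum x^4y^2+b\,x^2y^2z^2,\qquad a=-\tfrac34(5+\sqrt{-15}),\quad b=3(5-\sqrt{-15}),
\]
where the sum has six terms. The latter is obtained from the icosahedral pencil
\[
(x^2+y^2+z^2)^3+t(\tau^2x^2-y^2)(\tau^2y^2-z^2)(\tau^2z^2-x^2),\qquad \tau=\tfrac{1+\sqrt5}{2},
\]
by multiplying $y^2,z^2$ by $e^{2\pi i/3},e^{4\pi i/3}$ and taking the member that becomes symmetric (compare~\cite{Crass}).

\begin{prop}\label{prop:quad}
For $G_{24}$ and $G_{27}$, the only integral branches at a quadruple point are the four mirrors.
\end{prop}

\begin{proof}
We may take the point to be $[1:0:0]$. There $F_2=a(y^2+z^2)$ and $F_4=a'(y^4+z^4)+by^2z^2$, with $(a',b)=(1,a)$ for $G_{24}$ and $a'=a$ for $G_{27}$. By~\eqref{eq:lead},
\begin{equation}\label{eq:quad}
\frac{\Phi}{8a}=A(z\eta^3-y\zeta^3)-B\,\eta\zeta(y\eta-z\zeta)+O_3,
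\end{equation}
where $A=db-(d-2)a^2$ and $B=6da'-2db-(d-2)a^2$. Both are non-zero, and
\[
\frac AB=\frac{a}{a+6}\ \text{ for }G_{24},\qquad \frac AB=\frac{-1+\sqrt{-15}}{8}\ \text{ for }G_{27}.
\]
In particular $A/B$ is not real.

The tangent direction of an integral branch satisfies $(A-B)\eta\zeta(\eta^2-\zeta^2)=0$, so the branch is tangent to a mirror. Suppose it is $z=cy^e+\cdots$, with $c\neq0$ and $e>1$ rational. The coefficient of $\eta^3$ in $\Phi$ is divisible by $z$, so the leading term of~\eqref{eq:quad} is $c(A-eB)y^e$, which is not zero.

The mirror $y=0$ is symmetric to this one. For the mirrors $y=\pm z$, the same computation in the coordinates $y\pm z$ forces $e=(A+B)/(3A-B)$, which is not real either.
\end{proof}

We now consider the mirror $z=0$. Equation~\eqref{eq:quad} shows that $S$ and $J$ are not identically zero. At a point on at least four mirrors, the cubic form $\Phi$ has four roots, so it vanishes. At such a point $F_2$ is non-degenerate (for quintuple points, see section~\ref{sec:g27}), so $g\neq0$. It follows that \emph{$S$ and $J$ vanish at all quadruple and quintuple points of the mirror}.

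At a triple point with $S\neq0$, the cubic form is non-zero and has three distinct roots. It defines three regular foliations near the point, so the only integral branches are the three mirrors.

At a point on one mirror with $S\neq0$, equation~\eqref{eq:wall} excludes tangent branches. By Proposition~\ref{prop:simple}, a transverse branch of a geodesic curve can only be integral at a zero of $gJ$.

\subsection{Lattices derived from $G_{24}$}

\begin{prop}\label{prop:g24}
For $G_{24}$ and $p=4,5,6,8,12$, there is no geodesic curve.
\end{prop}

\begin{proof}
Suppose first $p=4,5$ or $6$. The forms $S$ and $J$ have degree 4, so they vanish only at the quadruple points. By section~\ref{sec:common}, the curve $GZ$ can meet $z=0$ only at the two zeros of $g=a(x^2+y^2)$. At each of them it has at most one branch, which is smooth and transverse. Hence $\deg GZ\leq2$, whereas $G_{24}$ has no non-constant invariant of degree less than 4.

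Suppose now $p=8$ or $12$. Then $Z=\P(U)$ is a line. Let $\pi$ be the orthogonal projection onto $U$, so that $\sum_H\mathrm{tr}(\pi P_H)=14$. A point of $Z$ on $k\geq3$ mirrors contributes $k/2$ to this sum. If a point of $Z$ lies on a single mirror $H$, then $\alpha_H\in U$ by Proposition~\ref{prop:simple}, and the contribution is 1.

If $s$ is the number of points of the second kind, we get $s+(21-s)/2=14$, so $s=7$. Then seven mirrors contain $U^\perp$, which is impossible.
\end{proof}

\subsection{Lattices derived from $G_{27}$}\label{sec:g27}

\begin{prop}\label{prop:quint}
If $Z$ is geodesic and $GZ$ contains a quintuple point, then $GZ$ has exactly two branches there. Both have multiplicity two, and neither is tangent to a mirror.
\end{prop}

\begin{proof}
We use Wiman's form of the sextic~\cite{Wiman},
\[
27x^6-135x^4yz-45x^2y^2z^2+9x(y^5+z^5)+10y^3z^3 .
\]
The mirrors through $[1:0:0]$ are $z=my$, $m^5=1$. Dividing by 27 and applying~\eqref{eq:lead}, we find
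\[
\frac{\Phi}{600}=2\eta\zeta(y\zeta-z\eta)+y^2\eta^3-z^2\zeta^3+O_3 .
\]
So an integral branch $z(y)$ with finite slope $m$ satisfies
\begin{equation}\label{eq:quint}
2z'(yz'-z)+y^2-z^2z'^3+O(y^3)=0 .
\end{equation}
Unless it is a mirror, it has the form $z=my+cy^e+\cdots$ with $c\neq0$, $e>1$.

If $m^5=1$, the line $z=my$ is a solution. Subtracting its equation leaves the non-zero leading term $2m(e-1)cy^e$, which is impossible. If $m\neq0$ and $m^5\neq1$, that term must cancel $(1-m^5)y^2$. Then $e=2$, contrary to Proposition~\ref{prop:exponent}(2).

If $m=0$, we get $e=3/2$ and $c^2=-2/3$. Suppose two solutions with the same $c$ first differ by $c'y^{e'}$, $e'>3/2$. The difference of their equations then has leading term $cc'(4e'-3)y^{e'+1/2}$, which is impossible. So $c$ determines the solution, which is therefore a series in $y^{1/2}$. The two signs of $c$ give the same branch, of multiplicity two.

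The reflection exchanging $y$ and $z$ takes this branch to the only possible one with infinite slope.
\end{proof}

\begin{prop}\label{prop:g27}
For $G_{27}$ and $p=4,5$, there is no geodesic curve.
\end{prop}

\begin{proof}
We return to the coordinates of section~\ref{sec:common}, and set $u=x+iy$, $v=x-iy$. Up to constant factors,
\[
f_0=uv(u^4+\rho\,u^2v^2+v^4),\qquad g=u^4-3\rho\,u^2v^2+v^4,\qquad \rho=-\tfrac29\sqrt{-15}.
\]
In the chart $u=1$ we have, up to a common sign,
\[
\Delta=5-6\rho v^2+\cdots,\qquad R=-60\rho+\cdots,\qquad S=-48\rho v+\cdots .
\]
At $v=0$ we have $S=0$ and $gJ\neq0$. So $\Phi$ is a non-zero multiple of $\zeta^3$ there, and the point lies on only one mirror. There is no transverse branch of $GZ$ at that point. A tangent branch would be $z=cv^e+\cdots$ with $e=p/2\geq2$, by Proposition~\ref{prop:simple}. The leading term of~\eqref{eq:wall} would then be a non-zero multiple of $(5+4e)v^e$. Hence $GZ$ avoids the point $v=0$, and by symmetry the point $u=0$.

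These two points and the eight quadruple and quintuple points account for the ten zeros of $S$. The eight points are also all the zeros of $J$. So $GZ$ can meet $z=0$ only at the four zeros of $g$ and at the four quintuple points.

The zeros of $g$ form one orbit under the signed permutations of $x,y$. They contribute 0 or 4 to the intersection number, by Proposition~\ref{prop:simple}. The quintuple points contribute 0 or 16, by Proposition~\ref{prop:quint}. Thus $\deg GZ$ is $4$, $16$ or $20$. But the degree of an invariant of $G_{27}$ is divisible by 6.
\end{proof}

\subsection{A mirror of $G_{29}$}\label{sec:g29}
In suitable coordinates, the mirrors of $G_{29}$ are the 24 planes $x_j=\varepsilon x_k$ with $\varepsilon^4=1$, and the 16 planes $\sum\varepsilon_jx_j=0$ with $\varepsilon_j^4=1$, $\prod\varepsilon_j=1$. The invariant quartic is $\sum x_j^4-12x_1x_2x_3x_4$. We parametrize the mirror $M=\{x_1=x_2\}$ by $(z,z,y,x)$, so that
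\[
f|_M=x^4+y^4-12xyz^2+2z^4 .
\]
The wall $W=\{z=0\}$ has type $B_2$, so $\kappa_W=2/3$, and the reflection $z\mapsto-z$ is induced by an element of $G_{29}$. The other walls meet $W$ in six points. The four points $[1:\varepsilon:0]$, $\varepsilon^4=1$, have type $B_3$. The points $[1:0:0]$ and $[0:1:0]$ have type $G(4,4,3)$.

\begin{prop}\label{prop:g29}
There is no geodesic curve in $\P(M)$.
\end{prop}

\begin{proof}
We show that a geodesic curve cannot meet the line $W$.

\textbf{Points on no other wall.} We have $f_0=x^4+y^4$ and $g=-12xy$. Hence $S=0$ identically, $R$ is a non-zero multiple of $y$, and $gJ$ is a non-zero multiple of $xy(x^4-y^4)$. Since $gJ\neq0$ at these points, there is no transverse branch. A tangent branch has exponent 3 by Proposition~\ref{prop:simple}. In~\eqref{eq:wall}, the term $2Rz$ then has order 3 and the others have order at least 6, which is impossible.

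\textbf{Points of type $B_3$.} We compute
\[
\tfrac12f\big(1-t,\varepsilon(1+t),z\big)=1+6(t^2-\varepsilon z^2)+(t^4+6\varepsilon t^2z^2+z^4).
\]
By~\eqref{eq:lead}, the tangent direction of an integral branch is a root of the binary quartic $[F_2,F_4]$. This quartic is not zero, because $F_4$ is not a multiple of $F_2^2$. Four walls pass through the point, so they give all the roots, and the branch is tangent to one of them. Since $\kappa_L=1$, this contradicts Proposition~\ref{prop:exponent}(1).

\textbf{Points of type $G(4,4,3)$.} By symmetry we only consider $[1:0:0]$, where $\kappa_L=4/3$. The walls through it are $z=0$ and $y=mz$, $m^4=1$. With $F=1-12yz^2+y^4+2z^4$, equation~\eqref{eq:chart} gives
\[
\frac{\Phi}{2304}=\zeta^2(z\eta-y\zeta)+yz\,\eta^3-z^2\zeta^3+O_3 .
\]
A branch tangent to $W$ has the form $z=cy^2+\cdots$, $c\neq0$, by Proposition~\ref{prop:exponent}(1). The coefficient of $\eta^3$ is divisible by $z$, so the right hand side is $cy^3+O(y^4)$, which is not zero.

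Any other branch has the form $y=mz+\cdots$, and satisfies
\[
zy'-y+yzy'^3-z^2+O(z^3)=0 .
\]
As it is not a wall, we can write $y=mz+cz^e+\cdots$ with $c\neq0$, $e>1$. If $m^4=1$, subtracting the equation of the wall leaves the non-zero leading term $(e-1)cz^e$. If $m^4\neq1$, that term must cancel $(m^4-1)z^2$. Then $e=2$, contrary to Proposition~\ref{prop:exponent}(2).
\end{proof}

Proposition~\ref{prop:g29} proves Theorem~\ref{thm:mirror}. Propositions~\ref{prop:g24} and~\ref{prop:g27} prove Theorem~\ref{thm:main} for $n=2$.

\section{The proof of Theorem~\ref{thm:main} in dimension three}\label{sec:3d}

Let $G=G_{29}$, $p=3$, and suppose that $Z\subset\P^3$ is a geodesic surface. By Propositions~\ref{prop:simple}(2) and~\ref{prop:g29}, the intersection of $GZ$ with any mirror is a union of lines of types $A_1^2$, $A_2$ and $B_2$. This intersection is not empty, so the next two propositions complete the proof.

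\begin{prop}
The surface $GZ$ contains no line of type $A_1^2$ or $A_2$.
\end{prop}

\begin{proof}
Each such line contains a point of type $A_1\times A_2$. That point corresponds to an interior point of the ball, whose stabilizer is the reflection group $\Z/3\times G_4$, see~\cite{DeVol} or~\cite[\S5]{Yu}. In the projectivized tangent space, the mirrors of the stabilizer form four concurrent lines and a fifth line that misses their common point.

If $GZ$ contained the point, a sub-ball lying over it would give a sixth line. Since $GZ$ meets the mirrors only along their intersections, the sixth line could meet the other five only at multiple points. It would pass through one of the four double points on the fifth line. To meet the other three concurrent lines, it would also pass through their common point or through a second double point. It would then be one of the five lines, a contradiction.
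\end{proof}

\begin{prop}
The surface $GZ$ contains no line of type $B_2$.
\end{prop}

\begin{proof}
These lines form one orbit. Suppose that a reduced equation $Q$ of $GZ$ has multiplicity $\mu\geq1$ along them. For such a line $\kappa_L=2/3<1$. By Proposition~\ref{prop:exponent}(1), no branch of $GZ$ at a general point of the line is tangent to a mirror. Hence the restriction of $Q$ to a mirror vanishes to order exactly $\mu$ along its lines of type $B_2$, and nowhere else.

Take affine coordinates $x,y,z$ centered at a point of type $B_3$, in which its stabilizer acts by signed permutations. The lines of type $B_2$ through the origin are the three axes. The mirror $x=y$ contains only one of them, so $Q$ has order at most $\mu$ at the origin. The order is therefore exactly $\mu$.

The leading form of $Q$ then has degree $\mu$, and it has multiplicity $\mu$ along each of the three axes. So it involves none of the variables $x,y,z$, which is absurd.
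\end{proof}

\end{document}
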